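\documentclass[aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Maximally extended, explicit and regular coverings of black holes \\ with any number of horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An explicit real analytic covering is given for the maximal extension of a static black hole with any finite number of non-degenerate horizons, and is then carried over to rotating black holes with a cosmological constant in all dimensions $D\geq4$. The horizon radii are taken as the branch points of a Riemann surface, on which one line element is regular at every horizon and every bifurcation surface. With up to four horizons, which includes the Reissner - Nordstr\"om - de Sitter and Kerr - Newman - de Sitter solutions, a single chart in elementary functions suffices. With more, a single chart is built from a modular function. It is also shown that no global chart of Israel's type exists beyond two horizons.
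\end{abstract}
\maketitle

\section{Introduction}
The maximal extension of a black hole is usually presented as an atlas, with one Kruskal - Szekeres patch \cite{kruskal} for each bifurcation surface and a rule for gluing the patches together \cite{gluing}. Explicit single charts are rare. Israel \cite{israel} found one for the Schwarzschild vacuum, and Lake \cite{lake} carried it to the Schwarzschild - de Sitter vacua in arbitrary dimension. Lake's chart crosses both horizons, but its radius has only one critical point, so it contains only one of the infinitely many bifurcation spheres. In the same null gauge, Kl\"osch and Strobl \cite{ks} covered the whole Reissner - Nordstr\"om solution, and their method applies equally to other static metrics with two horizons. Double null charts for two horizons have also been built, with an implicit radius \cite{aly}. More recently, Bisson and Lake \cite{bisson} found that Israel's procedure can fail with three horizons. For that case \cite{mokdad}, and for rotating black holes \cite{kerr,borthwick}, the analytic extensions known to me are all assembled from several charts.

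In this paper I remove the restriction on the number of horizons and the restriction to spherical symmetry. The idea is to give up the null gauge and to regard the radius as the real part of a variable on a Riemann surface branched at the horizons. This leads to one analytic line element for any number of horizons, to one explicit chart for the whole extension (apart from the usual coordinates on the sphere), and to the same results with arbitrary spins in arbitrary dimension. What is new is the coverings. The spacetimes are those obtained by gluing, and I prove their maximality only to show that the coverings omit nothing. Degenerate horizons are not treated, and rotating solutions in odd dimensions are covered for $r>0$ only.

\section{Coordinate construction (static)}\label{static}
Consider
\begin{equation}
ds^2=g_2+r^2d\Omega_{D-2}^2,\qquad g_2=-f\,dt^2+\frac{dr^2}{f},\label{start}
\end{equation}
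where $f(r)$ is real analytic on an open interval $I$ and has $n\geq1$ zeros $r_1<\dots<r_n$ there, all simple. We take $r>0$ in (\ref{start}), but the construction of $g_2$ does not need this. Let $r_0$ and $r_{n+1}$ be the ends of $I$, and for $1\leq j\leq n$ write
\begin{equation}
s_j=r-r_j,\qquad c_j=\frac{1}{|f'(r_j)|},\qquad J_j=(r_{j-1},r_{j+1}).
\end{equation}
A \emph{block} is a region in which $t$ takes all real values and $r$ lies between two consecutive $r_j$. The \emph{Kruskal patch} of $r_j$ is the region $r_j+\xi\eta\in J_j$ of the $(\xi,\eta)$ plane, with $s_j=\xi\eta$ and $t=c_j\ln|\eta/\xi|$. There
\begin{equation}
g_2=4c_j^2\frac{f}{s_j}\,d\xi\, d\eta+\Big(\frac1f-\frac{c_j^2f}{s_j^2}\Big)dr^2,\qquad dt\wedge dr=2c_j\,d\eta\wedge d\xi .\label{patch}
\end{equation}
The bracket has residue $1/f'(r_j)-c_j^2f'(r_j)=0$ at $r_j$, so (\ref{patch}) is analytic, and its determinant is $-4c_j^2$. The quadrants are four entire blocks, the axes are the horizon and the origin is the bifurcation sphere.

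Now let $z=r+i\tau$ and let $\Sigma$ be the Riemann surface
\begin{equation}
\nu^2=\prod_{j=1}^n(z-r_j),\qquad {\rm Re}\,z\in I.\label{curve}
\end{equation}
It is smooth and connected. Moving $z$ horizontally, away from the branch points, shows that its inclusion in the full curve ($z\in\mathbb{C}$) is a homotopy equivalence. On $\Sigma$ put
\begin{equation}
t=\sum_{j=1}^n c_jT_j,\qquad T_j={\rm arcsinh}\frac{\tau}{|s_j|},\label{time}
\end{equation}
and, with $\rho_j=|z-r_j|$, define
\begin{equation}
\sigma_j\equiv s_j\,dT_j=\frac{s_j\,d\tau-\tau\,dr}{\rho_j},\qquad
\gamma_j\equiv\frac{dr^2-\sigma_j^2}{s_j}={\rm Re}\frac{dz^2}{z-r_j}.\label{forms}
\end{equation}
Substituting $dt=\sum c_j\sigma_j/s_j$ and $\sigma_j^2=dr^2-s_j\gamma_j$ into (\ref{start}) gives
\begin{equation}
g_2=\sum_jc_j^2\frac{f}{s_j}\,\gamma_j-2\sum_{j<l}c_jc_l\frac{f}{s_js_l}\,\sigma_j\sigma_l+h\,dr^2,
\qquad h=\frac1f-f\sum_j\frac{c_j^2}{s_j^2}.\label{main}
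\end{equation}
This line element has the following properties.
\begin{itemize}
\item[(i)] It is a real analytic Lorentzian metric on all of $\Sigma$.
\item[(ii)] The part of $\Sigma$ over each interval $J_j$ is one entire Kruskal patch.
\item[(iii)] A geodesic of (\ref{start}) on $\Sigma\times S^{D-2}$ can be incomplete only if $r$ leaves every compact subset of $I$. If $I=(0,\infty)$, $|f|\rightarrow\infty$ as $r\rightarrow0$ and $f=O(r^2)$ as $r\rightarrow\infty$, the spacetime has no $C^2$ extension.
\end{itemize}
The same holds on every connected covering space of $\Sigma$. Since a Kruskal patch is simply connected, (ii) then applies to each component over $J_j$.

To prove (i) and (ii), note that over $J_j$ the product $\prod_{l\neq j}(z-r_l)$ has a holomorphic square root. Dividing $\nu$ by it gives the coordinate $\sqrt{z-r_j}=\frac12(V+U)+\frac i2(V-U)$, where $(U,V)$ ranges once over the region $r_j+UV\in J_j$. We have $\tau=(V^2-U^2)/2$ and $\rho_j=(V^2+U^2)/2$, and so
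\begin{equation}
s_j=UV,\qquad T_j=\ln|V/U|.\label{UV}
\end{equation}
It follows that $\sigma_j=U\,dV-V\,dU$ and $\gamma_j=4\,dU\,dV$. For $r\neq r_j$ these forms are analytic because $T_j$ is, so they are analytic on all of $\Sigma$. The coefficients $f/s_j$, $f/(s_js_l)$ and $h$ are analytic on $I$, the last by the residue computed above. Every term of (\ref{main}) is therefore separately regular.

On the same region the function $H=\sum_{l\neq j}c_lT_l/(2c_j)$ is analytic. Along the orbits of the boost $(U,V)\rightarrow(e^{-\beta}U,e^{\beta}V)$ the radius is constant, while $\tau$, and hence $H$, does not decrease. Set
\begin{equation}
\xi=e^{-H}U,\qquad \eta=e^{H}V.\label{xieta}
\end{equation}
This map has Jacobian $1+(V\partial_V-U\partial_U)H\geq1$. It fixes the origin and sends every other orbit to itself by $\beta\rightarrow\beta+H$, which is a bijection of the line. It is therefore an analytic diffeomorphism of the region onto itself. By (\ref{time}) and (\ref{UV}), $\xi\eta=s_j$ and $t=c_j\ln|\eta/\xi|$, so (\ref{main}) becomes (\ref{patch}). This proves (ii), and also (i) because the $J_j$ cover $I$. Property (iii) is the non-rotating case of Sections \ref{geodesics} and \ref{maximality}.

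\section{Static black holes with $\Lambda$ (D $\geq$ 4)}\label{charts}
To obtain a single chart it remains to give $z$ on a plane domain that covers $\Sigma$. The charts below depend only on the numbers $r_j$ and so apply to every $f$. The main examples are
\begin{equation}
f=1-\frac{2M}{r^{D-3}}+\frac{e^2}{r^{2D-6}}-\lambda r^2,\qquad I=(0,\infty),\label{rnds}
\end{equation}
where $M>0$, $e$ is proportional to the charge and $\lambda$ to the cosmological constant ($R_{ab}=(D-1)\lambda g_{ab}$ for $e=0$). These meet the conditions in (iii), and Descartes' rule of signs gives $n\leq3$. The cases $n=1$ and $n=2$ are alternatives to the charts of \cite{israel,lake,ks} and are needed again with rotation.

\subsection{$n=1$ (Schwarzschild vacuum)}
Here $(U,V)$ is already global. For the Schwarzschild vacuum with $D=4$ we obtain
\begin{equation}
ds^2=\frac{16M^2}{r}\,dU\,dV+\Big(1+\frac{2M}{r}\Big)dr^2+r^2d\Omega_2^2,\qquad r=2M+UV.
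\end{equation}

\subsection{$n=2$ (Schwarzschild - de Sitter)}
With $\bar r=(r_1+r_2)/2$ and $\delta=(r_2-r_1)/2$, the universal covering of the curve is $z=\bar r-\delta\cos(x+iy)$, $\nu=i\delta\sin(x+iy)$. Thus
\begin{equation}
r=\bar r-\delta\cos x\cosh y,\qquad \tau=\delta\sin x\sinh y.\label{two}
\end{equation}
We find $\sigma_1=\delta(\sin x\,dy-\sinh y\,dx)$, $\sigma_2=-\delta(\sin x\,dy+\sinh y\,dx)$ and $\gamma_{1,2}=s_{2,1}(dy^2-dx^2)+2\tau\,dx\,dy$. Writing $f=s_1s_2F(r)$, we have
\begin{align}
g_2={}&F\big[(c_1^2s_2^2+c_2^2s_1^2)(dy^2-dx^2)+2\tau(c_1^2s_2+c_2^2s_1)\,dx\,dy\nonumber\\
&\quad+2c_1c_2\delta^2(\sin^2x\,dy^2-\sinh^2y\,dx^2)\big]+h\,dr^2.\label{twometric}
\end{align}
The chart is the set $r(x,y)\in I$. It covers the whole infinite chain of blocks, with bifurcation spheres at $y=0$, $x\in\pi\mathbb{Z}$. As a check, $f=1-r^2$ on the whole line gives $-dy^2+\cosh^2y\,dx^2$, the global form of two dimensional de Sitter space. For the Schwarzschild - de Sitter vacua one may take the radii as parameters, with
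\begin{equation}
\lambda=\frac{r_2^{D-3}-r_1^{D-3}}{r_2^{D-1}-r_1^{D-1}},\qquad 2M=r_1^{D-3}(1-\lambda r_1^2).
\end{equation}

\subsection{$n=3,4$ (Reissner - Nordstr\"om - de Sitter)}\label{elementary}
The curve is now elliptic, but the chart can be made elementary. Set $B=0$ for $n=3$ and $B=1/(r_4-r_1)$ for $n=4$, and let
\begin{equation}
A=\frac{1}{r_2-r_1}-B,\qquad m=\frac1A\Big(\frac{1}{r_3-r_1}-B\Big),
\end{equation}
so that $0<m<1$. The M\"obius map $z=r_1+S/(A+BS)$ sends $S=0,1,1/m$ to $r_1,r_2,r_3$. It sends $S=\infty$ to $r_4$, or to $\infty$ if $n=3$. Taking $S={\rm sn}^2(\zeta|m)$ and $\nu\propto dz/d\zeta$ therefore gives the standard covering of the curve by the $\zeta$ plane, with the poles of $z$ removed.

Now use as coordinates the amplitudes $x={\rm am}({\rm Re}\,\zeta|m)$ and $y={\rm am}({\rm Im}\,\zeta|1-m)$. This is an analytic diffeomorphism of the plane. The addition formula \cite{as} becomes ${\rm sn}\,\zeta=(\mathcal{X}+i\mathcal{Y}\mathcal{Z})/(1-\mathcal{Z}^2)$, where
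\begin{equation}
\mathcal{X}=\sin x\sqrt{1-(1-m)\sin^2y},\qquad \mathcal{Y}=\cos x\cos y,\qquad \mathcal{Z}=\sin y\sqrt{1-m\sin^2x}.
\end{equation}
Since $\mathcal{X}^2+\mathcal{Y}^2+\mathcal{Z}^2=1$, we have $|{\rm sn}\,\zeta|^2=(1-\mathcal{Y}^2)/(1-\mathcal{Z}^2)$. It follows that
\begin{equation}
r=r_1+\frac{A(\mathcal{X}^2-\mathcal{Y}^2\mathcal{Z}^2)+B(1-\mathcal{Y}^2)^2}{\mathcal{D}},\qquad
\tau=\frac{2A\mathcal{X}\mathcal{Y}\mathcal{Z}}{\mathcal{D}},\label{four}
\end{equation}
where
\begin{equation}
\mathcal{D}=A^2(1-\mathcal{Z}^2)^2+2AB(\mathcal{X}^2-\mathcal{Y}^2\mathcal{Z}^2)+B^2(1-\mathcal{Y}^2)^2
\end{equation}
vanishes only at the poles of $z$. The chart is the set $\mathcal{D}>0$, $r(x,y)\in I$. It is connected, because the fundamental group of $\Sigma$ maps onto that of the torus. On it, (\ref{main}) with (\ref{four}) involves only $f$, rational operations, square roots and trigonometric functions.

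The chart has period $\pi$ in both $x$ and $y$. Modulo these periods the bifurcation spheres of $r_1,r_2,r_3$ and $r_4$ lie at $(0,0)$, $(\frac\pi2,0)$, $(\frac\pi2,\frac\pi2)$ and $(0,\frac\pi2)$. In particular, $B=0$ gives a maximal extension of the Reissner - Nordstr\"om - de Sitter solution with three horizons, in any dimension, as a plane with a doubly periodic array of holes.

\subsection{Arbitrary $n$}\label{anyn}
For every $n\geq3$ the simply connected extension also has one explicit chart. We first move the branch points to a convenient position. Write $z=\tilde r+i\tau$, and let $z_j=\tilde r_j+i\tau_j$ be the roots of $z^n=i$. No two are complex conjugates, so we may order them with $\tilde r_1<\dots<\tilde r_n$. Put
\begin{equation}
r=\mathcal{R}(\tilde r)\equiv d_0+\frac{\tilde r}{L}+\sum_{j=1}^{n-1}d_j\tanh\Big[L\Big(\tilde r-\frac{\tilde r_j+\tilde r_{j+1}}{2}\Big)\Big],
\end{equation}
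with the constants $d_j$ fixed by the linear equations $\mathcal{R}(\tilde r_j)=r_j$. As $L\rightarrow\infty$, the differences of consecutive equations tend to $2d_j=r_{j+1}-r_j$. For large $L$ there is therefore a solution with $d_1,\dots,d_{n-1}>0$, and $\mathcal{R}$ is then a diffeomorphism of the line. Replace (\ref{curve}) and $T_j$ by
\begin{equation}
\nu^2=z^n-i,\quad \mathcal{R}({\rm Re}\,z)\in I,\qquad\quad T_j={\rm arcsinh}\frac{\tau-\tau_j}{|\tilde r-\tilde r_j|},\label{fermat}
\end{equation}
and keep $t=\sum c_jT_j$, $\sigma_j=s_jdT_j$, $\gamma_j=(dr^2-\sigma_j^2)/s_j$ and (\ref{main}).

As before, $\sqrt{z-z_j}$ gives two real coordinates with product $\tilde r-\tilde r_j$. Multiply both by $\sqrt{s_j/(\tilde r-\tilde r_j)}$. This is a diffeomorphism with Jacobian $\mathcal{R}'>0$, and the resulting coordinates obey (\ref{UV}). The other $T_l$ are again analytic over $J_j$ and increase with $\tau$. Nothing else was used in Section \ref{static}, so its conclusions hold unchanged.

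The curve (\ref{fermat}) is uniformized by the Hecke group, which is generated by $\zeta\rightarrow\zeta+2\cos(\pi/n)$ and $\zeta\rightarrow-1/\zeta$ on the upper half plane. Its normalized invariant $\mathcal{J}(\zeta)$ identifies the quotient with $\mathbb{C}$, and is branched only over $0$, with order $n$, and over $1$, with order $2$ \cite{hecke}. Hence
\begin{equation}
z=(i\mathcal{J})^{1/n},\qquad \nu=\big(i(\mathcal{J}-1)\big)^{1/2}\label{heckechart}
\end{equation}
are single valued holomorphic functions of $\zeta$. The projection $(z,\nu)\rightarrow-iz^n$ has the same branching as $\mathcal{J}$, so (\ref{heckechart}) is an unbranched covering of the full curve, and is therefore the universal one. The set ${\rm Im}\,\zeta>0$, $\mathcal{R}({\rm Re}\,z(\zeta))\in I$ is the required chart. An explicit series for $\mathcal{J}$ is given in Appendix \ref{appJ}.

\subsection{Comparison with null coordinates}
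The null gauge cannot be kept when $n\geq3$. The following argument sharpens the observation of \cite{bisson}. It is a variant of one given by Kl\"osch and Strobl for horizons of unequal degeneracy \cite{gluing}.

The numbers $f'(r_1)$ and $f'(r_3)$ have the same sign. With this sign, take a radial null geodesic $v\equiv t\pm\int dr/f={\rm const}$ on which $r$ is affine. By (iii) it runs over all of $I$, and its images under the Killing flow form a family labelled by $v\in\mathbb{R}$. In the patches of $r_1$ and $r_3$ which the family crosses, $e^{v/2c_j}$ is $|\eta|$ times a positive analytic function of $r$. As $v\rightarrow-\infty$ the family thus accumulates on the lines $\eta=0$ of both patches. These are two distinct complete null geodesics, $L_1$ and $L_3$.

Suppose that $u$ is a global $C^1$ function, with $du\neq0$, which is constant on each geodesic of the family. Then $u=u(v)$ on the family, and $u=u(-\infty)$ on both $L_1$ and $L_3$. Since $du\neq0$ on these lines,
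\begin{equation}
u(v)-u(-\infty)\sim C_j\,e^{v/2c_j},\qquad C_j\neq0,\qquad j=1,3.
\end{equation}
This requires $c_1=c_3$. Unless these two surface gravities coincide, there is no global null coordinate, and so no global chart of Kruskal - Szekeres type. Israel's form $g_2=g_{uu}du^2+2\,du\,dw$ fails even when they do coincide. In it $w$ is affine on the lines of constant $u$, so $L_1$ and $L_3$ would each fill the same coordinate line.

\section{Coordinate construction (rotating)}
Write $D=2N+\epsilon+1$ with $\epsilon=0$ or $1$. On $S^{D-2}$ use direction cosines $\mu_\alpha$, with $\sum\mu_\alpha^2=1$, and azimuthal angles $\phi_\alpha$. The index runs over $1,\dots,N$. If $\epsilon=1$ it also takes the value $0$, for which there is no angle and $a_0=0$. Given spins $a_\alpha$ and a constant $\lambda$ with $\Xi_\alpha\equiv1+\lambda a_\alpha^2>0$, define
\begin{gather}
f_0=1-\lambda r^2,\qquad b_\alpha=\frac{a_\alpha^2}{\Xi_\alpha},\qquad Z_\alpha=\frac{r^2+a_\alpha^2}{\Xi_\alpha},\qquad
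W=\sum\frac{\mu_\alpha^2}{\Xi_\alpha},\qquad P=\sum\frac{r^2\mu_\alpha^2}{r^2+a_\alpha^2},\\
\omega=W\,dt+\omega_S,\qquad \omega_S=-\sum\frac{a_\alpha\mu_\alpha^2}{\Xi_\alpha}\,d\phi_\alpha,\\
G=-f_0W\,dt^2+\sum Z_\alpha(d\mu_\alpha^2+\mu_\alpha^2d\phi_\alpha^2)+\frac{\lambda f_0}{W}\Big(\sum b_\alpha\mu_\alpha d\mu_\alpha\Big)^2.
\end{gather}
For any $f$ as in Section \ref{static}, consider
\begin{equation}
ds^2=-\frac fP\,\omega^2+\frac Pf\,dr^2+q,\qquad q=G+\frac{f_0}{P}\,\omega^2.\label{rot}
\end{equation}
With all spins zero this is (\ref{start}). We take $I\subset(0,\infty)$, except that $I$ may be any interval if $D$ is even and $a_1,\dots,a_N$ are non-zero. In that case the ring $r=\mu_0=0$, on which $P=0$, is removed. The restriction $q_S$ of $q$ to the spheres of constant $t$ and $r$ is positive definite (Appendix \ref{appq}).

Introduce
\begin{equation}
\chi=\partial_t+\sum\Omega_\alpha(r)\,\partial_{\phi_\alpha},\qquad \Omega_\alpha=\frac{a_\alpha f_0}{r^2+a_\alpha^2},\qquad \vartheta_\alpha=d\phi_\alpha-\Omega_\alpha(r)\,dt.
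\end{equation}
Substitution gives $G(\chi,\cdot)=-f_0\omega$ and $\omega(\chi)=P$, so that $q(\chi,\cdot)=0$. Let $\hat\omega$ and $\hat q$ be $\omega_S$ and $q_S$ with each $d\phi_\alpha$ replaced by $\vartheta_\alpha$. Then $\omega=P\,dt+\hat\omega$ and $q=\hat q$, and (\ref{rot}) reads
\begin{equation}
ds^2=P\,g_2-2(f\,dt)\,\hat\omega-\frac fP\,\hat\omega^2+\hat q.\label{rotmain}
\end{equation}
Now keep $t=\sum c_jT_j$ and define new angles $\psi_\alpha$ by
\begin{equation}
\phi_\alpha=\psi_\alpha+\sum_jc_j\,\Omega_\alpha(r_j)\,T_j.
\end{equation}
Then $g_2$ is given by (\ref{main}), and
\begin{equation}
f\,dt=\sum_jc_j\frac{f}{s_j}\,\sigma_j,\qquad
\vartheta_\alpha=d\psi_\alpha+\frac{a_\alpha\Xi_\alpha}{r^2+a_\alpha^2}\sum_j\frac{c_j(r+r_j)}{r_j^2+a_\alpha^2}\,\sigma_j.\label{theta}
\end{equation}
Every term of (\ref{rotmain}) is now analytic on
\begin{equation}
\mathcal{M}=(\Sigma\times S^{D-2})\setminus\{P=0\},
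\end{equation}
where $\Sigma$ may be replaced by any of the charts of Section \ref{charts}. This includes the axes. Indeed, $\omega_S$ and $q_S$ are analytic tensors on the sphere, and $\hat\omega$ and $\hat q$ act on a vector $k$ through the vector $k_S$ on the sphere with components $d\mu_\alpha(k)$ and $\vartheta_\alpha(k)$. By (\ref{theta}), $k_S$ is the projection of $k$ to the sphere plus analytic multiples of the rotations $\partial_{\psi_\alpha}$. The volume element is $P\,dt\wedge dr\wedge{\rm vol}(q_S)$, which vanishes nowhere by (\ref{patch}). So (\ref{rotmain}) is an analytic Lorentzian metric on all of $\mathcal{M}$.

Over $J_j$ the co-rotating angles
\begin{equation}
\hat\phi_\alpha\equiv\phi_\alpha-\Omega_\alpha(r_j)\,t=\psi_\alpha+\sum_{l\neq j}c_l\big(\Omega_\alpha(r_l)-\Omega_\alpha(r_j)\big)T_l
\end{equation}
differ from the $\psi_\alpha$ by analytic functions. Hence $(\xi,\eta,\mu_\alpha,\hat\phi_\alpha)$ are regular coordinates, and $\mathcal{M}$ again contains the entire patch of each horizon. In these coordinates the flow of $\chi(r_j)$ is the boost of $(\xi,\eta)$, which is therefore an isometry. It follows also that $\partial_t$ is an analytic Killing field on all of $\mathcal{M}$.

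\section{Rotating black holes with $\Lambda$ (D $\geq$ 4)}
Take $M>0$ and
\begin{equation}
f=f_0-\frac{2Mr^{2-\epsilon}-e^2}{\Pi},\qquad \Pi=\prod_{\alpha=1}^N(r^2+a_\alpha^2),\label{kerrf}
\end{equation}
with $e=0$ unless $D=4$. For $e=0$, (\ref{rot}) is the Kerr - (anti) de Sitter metric of Gibbons, L\"u, Page and Pope \cite{glpp}, which reduces to that of Myers and Perry \cite{mp} for $\lambda=0$. For $D=4$ it is Carter's Kerr - Newman - (anti) de Sitter metric \cite{carter}. We take $I=\mathbb{R}$ if $D$ is even and $a_1,\dots,a_N$ are non-zero, and $I=(0,\infty)$ otherwise.

In all cases $n\leq4$. For $D=4$ this holds because $\Pi f$ has degree at most four. For $e=0$, the coefficients of $\Pi$ as a polynomial in $r^2$ are log-concave, so those of $f_0\Pi$ change sign at most once. The mass term adds at most two changes, so there are at most three positive zeros. When $I=\mathbb{R}$, the reflection $r\rightarrow-r$ makes the mass term positive and adjacent to the positive constant term, so there is at most one negative zero. \emph{Every one of these black holes with non-degenerate horizons is thus covered by one of the elementary charts (\ref{UV}), (\ref{two}) and (\ref{four}).}

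\subsection{Kerr - Newman - de Sitter (D = 4)}
With $\mu_0=\cos\theta$, $\varrho^2=r^2+a^2\cos^2\theta$ and $\Delta_\theta=1+\lambda a^2\cos^2\theta$, the metric (\ref{rotmain}) is
\begin{align}
ds^2={}&\frac{\varrho^2}{r^2+a^2}\,g_2+\frac{2a\sin^2\theta}{\Xi}(f\,dt)\,\vartheta+\frac{\varrho^2}{\Delta_\theta}d\theta^2\nonumber\\
&+\frac{(r^2+a^2)\sin^2\theta}{\Xi^2\varrho^2}\big[(r^2+a^2)\Delta_\theta-a^2f\sin^2\theta\big]\vartheta^2,
\end{align}
with $g_2$ from (\ref{main}) and with $f\,dt$ and $\vartheta$ from (\ref{theta}). When $f$ has four simple zeros, (\ref{four}) covers the inner, outer and both cosmological horizons, together with all their bifurcation spheres. For the Kerr vacuum with $0<|a|<M$ we use (\ref{twometric}), with
\begin{equation}
\bar r=M,\qquad \delta=\sqrt{M^2-a^2},\qquad F=\frac{1}{r^2+a^2},\qquad c_j=\frac{Mr_j}{\delta}.
\end{equation}
The extension of Boyer, Lindquist and Carter \cite{kerr} is then the whole $(x,y)$ plane times a sphere, less the rings.

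\subsection{Geodesics}\label{geodesics}
Here $f$ is again arbitrary. We show that \emph{a geodesic defined on a finite affine interval can be continued, provided that $r$ stays in a compact subset of $I$ and $P$ stays away from zero.}

Let $k$ be the tangent, $p=g(k,\cdot)$ the momentum and $p_S$ the restriction of $p$ to the sphere. The quantities $p_t$, $p_{\phi_\alpha}$ and $g(k,k)$ are constant, so $p(\chi)$ is bounded. By Appendix \ref{appK}, $p_S$ is bounded along every geodesic. From (\ref{rot}),
\begin{equation}
p(\chi)=-f\,\omega(k)=-P\,(f\,dt)(k)-f\,\hat\omega(k),\qquad p_S=\frac{p(\chi)}{P}\,\omega_S+q_S(k_S,\cdot).\label{momenta}
\end{equation}
The second relation bounds $k_S$, and the first then bounds $(f\,dt)(k)$. Next, (\ref{rotmain}) bounds $g_2(k,k)$, and the identity $dr^2=fg_2+(f\,dt)^2$ bounds $\dot r$. Therefore $r$ has a limit, and the last part of the geodesic lies in a single patch, over a compact subinterval of some $J_j$. There we have
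\begin{equation}
dr=\xi\,d\eta+\eta\,d\xi,\qquad s_j\,dt=c_j(\xi\,d\eta-\eta\,d\xi),\qquad d\hat\phi_\alpha=\vartheta_\alpha+\big(\Omega_\alpha(r)-\Omega_\alpha(r_j)\big)dt.
\end{equation}
Together with (\ref{patch}), these show that $\xi\eta$, $\xi\dot\eta$, $\eta\dot\xi$, $\dot\xi\dot\eta$ and the velocity on the co-rotating sphere are all bounded.

In particular the product of $\max(|\xi|,|\dot\xi|)$ and $\max(|\eta|,|\dot\eta|)$ is bounded. At each point of the geodesic some boost then brings both factors below a fixed constant, and so carries $k$ into a fixed compact subset of $T\mathcal{M}$. Geodesics with initial data in this compact set exist for a uniform affine length. Boosts are isometries, so our geodesic continues for that same length beyond each of its points. This proves the claim.

If $f=O(r^2)$ at infinity, $r$ cannot become unbounded on a finite affine interval. Indeed, (\ref{rot}) gives
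\begin{equation}
P^2\dot r^2=p(\chi)^2+fP\big(g(k,k)-q_S(k_S,k_S)\big).
\end{equation}
For $|r|\geq1$ the $\Omega_\alpha$ are bounded, and both $P$ and $q_S$ are bounded below (Appendix \ref{appq}). By (\ref{momenta}), $q_S(k_S,k_S)$ is then bounded, and so $\dot r=O(|r|)$.

\subsection{Maximality}\label{maximality}
We now show that \emph{$\mathcal{M}$ has no $C^2$ extension} in either of the following cases:
\begin{itemize}
\item[(a)] $I=(0,\infty)$, $|f|\rightarrow\infty$ as $r\rightarrow0$, and $f=O(r^2)$ as $r\rightarrow\infty$;
\item[(b)] $D$ is even, $a_1,\dots,a_N$ are non-zero, $I=\mathbb{R}$, and $f$ is given by (\ref{kerrf}).
\end{itemize}
We use the norm of a Killing field, as in \cite{cc}. In an extension, a normal neighbourhood of a boundary point would contain a geodesic of $\mathcal{M}$ which reaches the boundary at a finite affine parameter. Along it a Killing field and its covariant derivative obey a linear system whose coefficients are components of the curvature. In a parallel frame these are continuous up to the end point. Therefore
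\begin{equation}
\Phi\equiv g(\partial_t,\partial_t)=-f_0W+\frac{(f_0-f)W^2}{P}
\end{equation}
and $g^{-1}(d\Phi,d\Phi)$ would both be bounded.

Note that $W$ lies between positive constants, and that $r^2/(r^2+\max a_\alpha^2)\leq P\leq1$. By Section \ref{geodesics}, the geodesic has a sequence of points on which $r\rightarrow0$ in case (a), and on which $P\rightarrow0$, and hence $r\rightarrow0$, in case (b). In case (a), and in case (b) with $e\neq0$, we get $|\Phi|\rightarrow\infty$, a contradiction. In case (b) with $e=0$, boundedness of $\Phi$ requires $r/P$ to be bounded. Since $\partial_rP=O(r)$, it follows that
\begin{equation}
\partial_r\Phi=2\lambda rW+\frac{2MW^2}{\Pi P}\Big(1-\frac{r\Pi'}{\Pi}-\frac{r\,\partial_rP}{P}\Big)\rightarrow\infty .
\end{equation}
But $d\Phi(\chi)=0$ and $f(0)=1$, so $g^{-1}(d\Phi,d\Phi)\geq f(\partial_r\Phi)^2/P\rightarrow\infty$, again a contradiction.

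With all spins zero, this and Section \ref{geodesics} prove (iii). For (\ref{kerrf}), cases (a) and (b) include all solutions in even dimensions, and those in odd dimensions with at least two vanishing spins. For the remaining solutions in odd dimensions, geodesics of $\mathcal{M}$ can end only at $r=0$. The continuation to $r^2\leq0$ is a separate question \cite{mp} which I do not address.

\section{Summary}
The line element (\ref{main}), and its rotating form (\ref{rotmain}), cover all the horizons and bifurcation surfaces of a black hole with any finite number of non-degenerate horizons, in any dimension $D\geq4$. The coverings are real analytic and the radius is an explicit function of the coordinates. One elementary chart suffices for the charged static solutions, for the Kerr - Newman - (anti) de Sitter solutions and for the Kerr - (anti) de Sitter vacua in higher dimensions. One modular chart covers the simply connected extension for any $n\geq3$. The coverings are maximal, apart from the continuation through $r=0$ of rotating solutions in odd dimensions. They are not adapted to null geodesics, and beyond two horizons this is in general unavoidable.

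\begin{appendix}

\section{The Hecke invariant}\label{appJ}
Let $E_k(\zeta)=\sum(c\zeta+d)^{-k}$ for $k=4,6$. The sum is over the distinct bottom rows $\pm(c,d)$ of the matrices in the Hecke group, so that $E_k\rightarrow1$ as $\zeta\rightarrow i\infty$. A modular form of weight $k$ has $k(n-2)/(4n)$ zeros in a fundamental domain, where a zero at a fixed point of order $l$ has weight $1/l$ \cite{hecke}. At such a point its order of vanishing is congruent to $-k/2$ modulo $l$. Hence $E_4$ vanishes only over $\mathcal{J}=0$, to order $n-2$. Likewise $E_6$ has order $n-3$ over $\mathcal{J}=0$, order $1$ over $\mathcal{J}=1$, and no other zeros. It follows that $E_6^2/E_4^3=1-1/\mathcal{J}$, which is the classical formula
\begin{equation}
\mathcal{J}=\frac{E_4^3}{E_4^3-E_6^2}.
\end{equation}

\section{The metric on the spheres}\label{appq}
Write $q_S=q_1+q_2$, where
\begin{equation}
q_1=\sum Z_\alpha d\mu_\alpha^2+\frac{\lambda f_0}{W}\Big(\sum b_\alpha\mu_\alpha d\mu_\alpha\Big)^2,\qquad
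q_2=\sum Z_\alpha\mu_\alpha^2d\phi_\alpha^2+\frac{f_0}{P}\,\omega_S^2.
\end{equation}
Suppose first that $f_0\geq0$. Using $Z_\alpha=r^2+f_0b_\alpha$, $W=1-\lambda\sum b_\alpha\mu_\alpha^2$ and the Cauchy - Schwarz inequality, we find
\begin{equation}
q_1\geq r^2\sum d\mu_\alpha^2+f_0\min(1,1/W)\sum b_\alpha d\mu_\alpha^2,\qquad q_2\geq\sum Z_\alpha\mu_\alpha^2d\phi_\alpha^2.
\end{equation}
If $f_0<0$ then $\lambda>0$. Using $\lambda Z_\alpha=1-f_0/\Xi_\alpha$ and $\sum\mu_\alpha d\mu_\alpha=0$, we find
\begin{equation}
\lambda q_1=\sum d\mu_\alpha^2-f_0\Big[\sum\frac{d\mu_\alpha^2}{\Xi_\alpha}-\frac1W\Big(\sum\frac{\mu_\alpha d\mu_\alpha}{\Xi_\alpha}\Big)^2\Big]\geq\sum d\mu_\alpha^2 .
\end{equation}
Further, $f_0\sum b_\alpha\mu_\alpha^2/(r^2+a_\alpha^2)=W-P$, so the Cauchy - Schwarz inequality gives $q_2\geq(W/P)\sum Z_\alpha\mu_\alpha^2d\phi_\alpha^2$. Thus $q_S$ is positive definite for $r\neq0$, and for $|r|\geq1$ it exceeds a fixed positive multiple of the round metric. When $r=0$ is allowed, $q_S$ there exceeds a positive multiple of $\sum_{\alpha\geq1}(d\mu_\alpha^2+\mu_\alpha^2d\phi_\alpha^2)$. This is positive definite wherever $P=\mu_0^2\neq0$.

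\section{A constant of the motion}\label{appK}
Let $Y_A$, $1\leq A\leq D-1$, be Cartesian coordinates on the unit sphere. Give $a_A$, $b_A$, $\Xi_A$ and $Z_A$ the values belonging to the plane (or axis) of $Y_A$. Use the round metric to regard $p_S$ as a tangent vector $\pi_A$, and set
\begin{equation}
\mathcal{K}=\mathcal{K}_0+\mathcal{S}\,g(k,k),\qquad \mathcal{K}_0=\sum\Xi_A\pi_A^2+\frac{p_t^2}{W}\sum b_AY_A^2,\qquad \mathcal{S}=\sum a_A^2Y_A^2.
\end{equation}
We show that $\mathcal{K}$ is conserved for every $f$, which bounds $p_S$. This is a form of Carter's constant \cite{carter} and of its known generalization \cite{pkvk}. The derivation is included because we need it for arbitrary spins, including equal and vanishing ones.

Since $\mathcal{K}$ is invariant under the rotations $\partial_{\phi_\alpha}$, it is analytic on $T^*\mathcal{M}$, and it suffices to work in a block. By (\ref{rot}) and (\ref{momenta}) the Hamiltonian is $\mathcal{H}\equiv g^{-1}(p,p)=R/P+Q$. Here $R=fp_r^2-p(\chi)^2/f$, and $Q$ is the squared $q_S$ norm of $p_S-p(\chi)\omega_S/P$. Both $\mathcal{K}_0$ and $\mathcal{S}$ Poisson commute with $R$, and so
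\begin{equation}
\{\mathcal{K},\mathcal{H}\}=R\Big[\{\mathcal{K}_0,1/P\}+\frac{\{\mathcal{S},Q\}}{P}\Big]+\Big[\{\mathcal{K}_0,Q\}+Q\{\mathcal{S},Q\}\Big].
\end{equation}
The square brackets involve neither $f$ nor $p_r$, and they are rational in $r$ and $\lambda$. It is therefore enough to prove conservation for $f=f_0$, with $\lambda>0$, $r>0$ and $f_0>0$.

In that case put $X_A=\sqrt{Z_A}\,Y_A$ and $X_0^2=1-\lambda|X|^2=f_0W$. The metric (\ref{rot}) becomes de Sitter space, $-X_0^2dt^2+|dX|^2+dX_0^2/\lambda$. With $p_A$ conjugate to $X_A$ we have
\begin{equation}
\mathcal{H}=-\frac{p_t^2}{X_0^2}+|p|^2-\lambda(X\cdot p)^2,\qquad \pi_A=\sqrt{Z_A}\,p_A-(X\cdot p)Y_A.
\end{equation}
Using $r^2+\mathcal{S}=\sum\Xi_AX_A^2$ and $f_0\sum b_AY_A^2-\mathcal{S}=-\lambda\sum a_A^2X_A^2$, we obtain
\begin{align}
\mathcal{K}&=|p|^2\sum\Xi_AX_A^2-2(X\cdot p)\sum\Xi_AX_Ap_A+(X\cdot p)^2+\sum a_A^2\Big(p_A^2-\frac{\lambda X_A^2p_t^2}{X_0^2}\Big)\nonumber\\
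&=\sum_{A<B}(\Xi_A+\Xi_B-1)(X_Ap_B-X_Bp_A)^2+\sum a_A^2\Big(X_0^2p_A^2-\frac{\lambda X_A^2p_t^2}{X_0^2}\Big).
\end{align}
Each term in the last line is conserved. The first sum is built from angular momenta. For the second, de Sitter space is the quadric $X_+X_-+|X|^2=1/\lambda$ in the flat metric $dX_+dX_-+|dX|^2$, where $X_\pm=X_0e^{\pm\sqrt\lambda\,t}/\sqrt\lambda$. The bracket is $\lambda$ times the product of the two conserved quantities $X_\pm\dot X_A-X_A\dot X_\pm$.
\end{appendix}

\end{document}
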